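# ANY $o(n^2)$ ENTRIES OF A TYPICAL ORTHOGONAL MATRIX CAN BE APPROXIMATED BY INDEPENDENT NORMALS

Claude

*Autonomous unpublished manuscript*

Let $\mathbf\Gamma_n$ be uniformly distributed on $O(n)$. Jiang proved that the Gram–Schmidt coupling approximates the first $m$ columns of $\sqrt n\,\mathbf\Gamma_n$ by independent normals, uniformly over the entries, exactly when $m=o(n/\log n)$. We study the best coupling.

First, we show that any $N$ prescribed entries can be approximated with expected maximal error $O(\sqrt N/n)$. The error can be made to vanish if and only if $N=o(n^2)$, and it can be kept bounded for the whole matrix. The rate is optimal for every rectangular block.

Second, we find the sharp constant for $m$ columns. If $(\log n)^2\ll m\ll n$, the least possible error is asymptotic to $\sqrt{\pi m/(8n)}$.

## 1. Introduction

Let $\mathbf\Gamma_n=(\gamma_{ij})$ be Haar distributed on $O(n)$, $n\ge2$, and let $\mathbf Y_n=(y_{ij})$ be an $n\times n$ matrix of independent standard normals. For a coupling of the two matrices and a nonempty set of positions $\Lambda\subset\{1,\dots,n\}^2$, put
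$$\varepsilon_n(\Lambda)=\max_{(i,j)\in\Lambda}|\sqrt n\,\gamma_{ij}-y_{ij}|,\qquad d_n(\Lambda)=\min_{\text{couplings}}E\,\varepsilon_n(\Lambda).$$
We write $\varepsilon_n(p,q)$ and $d_n(p,q)$ when $\Lambda$ is the upper left $p\times q$ block.

Diaconis [4] asked how large a block of $\sqrt n\,\mathbf\Gamma_n$ is close to a block of independent normals. In variation distance, Jiang [7] found the threshold $o(\sqrt n)$ for the side of a square block. Jiang and Ma [8] and Stewart [12] extended the approximation to $pq=o(n)$, which is sharp [8]. For the entrywise error, Jiang obtained a much larger range.

**THEOREM A.1** ([7], Theorem 3). *Let $\mathbf\Gamma_n$ be the Gram–Schmidt orthonormalization of $\mathbf Y_n$. Then, in probability, $\varepsilon_n(n,m)\to0$ if $m=o(n/\log n)$, and $\varepsilon_n(n,[\alpha n/\log n])\to2\sqrt\alpha$ for each $\alpha>0$.*

González-Guillén, Palazuelos and Villanueva [6] lowered $2\sqrt\alpha$ to at most $\sqrt{2\alpha}$ by rotating this coupling at random. Their threshold is still $n/\log n$, and their error for the whole matrix has order $\sqrt{\log n}$. Jiang and Ma ([8], Remarks D and E) asked what happens for other couplings and for transport distances. Our first result shows that the logarithm can be removed, wherever the entries lie. The letters $c,C$ denote positive absolute constants unless stated otherwise.

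**THEOREM 1.** (i) *For all $n\ge2$ and all $\Lambda$,*
$$d_n(\Lambda)\le C\,\frac{\sqrt{\#\Lambda}}{n}.$$

(ii) *Given sets $\Lambda_n$, there are couplings with $\varepsilon_n(\Lambda_n)\to0$ in probability if and only if $\#\Lambda_n=o(n^2)$.*

Thus $m$ columns can be approximated if and only if $m=o(n)$, and $d_n(n,n)\le C$. Since the Euclidean norm on $\mathbb R^N$ is at most $\sqrt N$ times the maximum norm, part (i) also implies, for sets of $N$ entries, the Euclidean Wasserstein bound $O(N/n)$ of Chatterjee and Meckes [2].

**THEOREM 2.** *For all $n\ge2$ and $1\le p,q\le n$,*
$$c\,\frac{\sqrt{pq}}n\le d_n(p,q)\le C\,\frac{\sqrt{pq}}n .$$

**THEOREM 3.** *Suppose $m=m_n$ satisfies $m/n\to0$ and $m/(\log n)^2\to\infty$. Then*
$$\sqrt{\frac nm}\;d_n(n,m)\to\sqrt{\frac\pi8}.$$
*Under optimal couplings, $\sqrt{n/m}\,\varepsilon_n(n,m)$ has the same limit in probability.*

At $m=[\alpha n/\log n]$, the error $2\sqrt\alpha$ of Theorem A.1 therefore becomes $\sqrt{\pi\alpha/(8\log n)}$. When $m=O((\log n)^2)$ or $m$ is proportional to $n$, we determine the order of $d_n(n,m)$ but not the constant. Our couplings come from duality and are not explicit.

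Why does the logarithm disappear? Stein's method, as used in [2] and [9], reduces Theorem 1 to writing a quadratic form in independent normals $g_i$ as $\sum_iu_ig_i$, where $u_i$ does not depend on $g_i$ and $\max_i|u_i|$ is small. Revealing the $g_i$ in a fixed order gives normal coefficients $u_i$, whose maximum carries a logarithm. We instead always reveal the variable whose current coefficient is largest, which freezes that coefficient before it grows further. The rule resembles the greedy strategy of Dietz and Sleator [5], and the gain is analogous to that in Spencer's theorem [11].

For Theorem 3, the polar decomposition orthogonalizes a Gaussian matrix by moving each entry a roughly normal amount, with standard deviation $\sigma=\frac12\sqrt{m/n}$. Moves with the same signs and the constant size $\sigma\sqrt{\pi/2}$ have the same effect on the Gram matrix to first order. The main work is to show that this replacement hardly changes the law of the result. That step uses the inequality $\pi/2<2$.

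Section 2 contains the proofs of Theorems 1 and 2, and Section 3 that of Theorem 3. The lemmas stated there are proved in Section 4. Standard facts are collected in the Appendix.

## 2. The proofs of Theorems 1 and 2

For vectors and matrices, $|\cdot|$ is the Euclidean (Hilbert–Schmidt) norm, $\langle\cdot,\cdot\rangle$ is its inner product, and $\|\cdot\|_r$ is the *entrywise* $\ell_r$ norm. The operator norm is $\|\cdot\|$. "Gaussian" means having independent standard normal entries.

Let $\mathcal H$ be the class of functions that are 1-Lipschitz for $\|\cdot\|_\infty$. They satisfy $\|\nabla f\|_1\le1$ almost everywhere. By Kantorovich–Rubinstein duality,
$$W(U,V):=\min_{\text{couplings}}E\|U-V\|_\infty=\sup_{f\in\mathcal H}|Ef(U)-Ef(V)|.$$
A coupling of the entries in $\Lambda$ extends to the full matrices by conditional sampling. Hence $d_n(\Lambda)$ is the $W$-distance between the two families of entries. For Gaussian $g$ and $\theta>0$, write $f_\theta(z)=Ef(z+\theta g)$.

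Part (i) of the first lemma is the key estimate.

**LEMMA 2.1.** *Let $f\in\mathcal H$ be defined on $\mathbb R^N$, let $z\in\mathbb R^N$, and let $A$ be an $N\times N$ matrix. Then:*

(i) $|\langle A,\nabla^2f_\theta(z)\rangle|\le C\theta^{-1}N^{1/4}\|A\|_8$;

(ii) *if $A$ is diagonal,* $|\langle A,\nabla^2f_\theta(z)\rangle|\le C\theta^{-1}\sqrt{\log(2N)}\,\|A\|_\infty$.

The next lemma is a form of the infinitesimal rotation identity of [2].

**LEMMA 2.2.** *Let $X$ consist of the first $m$ columns of $\sqrt n\,\mathbf\Gamma_n$, and let $x_1,\dots,x_n\in\mathbb R^m$ be its rows. For $a\in\mathbb R^m$ and smooth $F$,*
$$(1-n^{-1})\,E\langle x_i,a\rangle F(X)=E\big\langle e_ia^T-n^{-1}(Xa)x_i^T,\ \nabla F(X)\big\rangle .$$

**LEMMA 2.3.** *Let $q\le p\le n$. Let $X$ be the $p\times q$ block of $\sqrt n\,\mathbf\Gamma_n$, and let $Y$ be an independent $p\times q$ Gaussian matrix. Let $\delta(x)$ be the Euclidean distance from $x$ to $\{w\in\mathbb R^{p\times q}:w^Tw=pI\}$. Then:*

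(i) $E\,\delta(X\cos s+Y\sin s)^4\le Cq^4$ *for all $s$;*

(ii) $E\delta(Y)^2-E\delta(X)^2\ge cpq^2/n$.

**PROOF OF THEOREM 1.** Write $N=\#\Lambda$ and $x_{ij}=\sqrt n\,\gamma_{ij}$.

(i) Let $X=(x_{ij})_{(i,j)\in\Lambda}$, let $Y\in\mathbb R^\Lambda$ be Gaussian and independent of $\mathbf\Gamma_n$, and set $X_s=X\cos s+Y\sin s$. Define a symmetric random matrix by
$$A_{ij,kl}=\frac{\delta_{ik}\delta_{jl}-x_{il}x_{kj}}{n-1},\qquad(i,j),(k,l)\in\Lambda .$$
By Lemma A.2 its entries have $L^8$ norm at most $C/n$. Hence
$$E\|A\|_8\le CN^{1/4}/n,\qquad E|A|^2\le CN^2/n^2.\tag{2.1}$$

Lemma 2.2 gives $E\langle X,\nabla F(X)\rangle=E\langle I+A,\nabla^2F(X)\rangle$ for smooth $F$ on $\mathbb R^\Lambda$. Also $Ef(X_s)=Ef_{\sin s}(X\cos s)$ and $\partial_\theta f_\theta=\theta\Delta f_\theta$. So, for $0<s<\pi/2$,
$$\frac d{ds}Ef(X_s)=-\sin s\cos s\;E\langle A,\nabla^2f_{\sin s}(X\cos s)\rangle=-\cos s\;E\langle AY,\nabla f(X_s)\rangle.\tag{2.2}$$
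This holds for every locally Lipschitz $f$ whose gradient grows at most linearly. For $f\in\mathcal H$, apply Lemma 2.1(i) and (2.1) to the middle expression and integrate. We obtain an absolute constant $C_0$ with
$$W(X,X_s)\le C_0\,s\sqrt N/n,\qquad0\le s\le\pi/2.\tag{2.3}$$
The case $s=\pi/2$ is (i).

(ii) Sufficiency follows from (i). For necessity, let $X$ and $Y$ now be $\sqrt n\,\mathbf\Gamma_n$ and $\mathbf Y_n$ with the entries outside $\Lambda_n$ replaced by zero. Suppose $\varepsilon_n(\Lambda_n)\to0$ in probability. The entries have bounded fourth moments, so $E|Y-X|^2=o(n^2)$.

Consider $Q(x)=\operatorname{tr}(x^Tx)^2=\sum x_{ij}x_{il}x_{kl}x_{kj}$. By Lemma A.2, every term whose four positions lie in $\Lambda_n$ contributes at least $1/(n+2)$ to $EQ(Y)-EQ(X)$. If $J$ is the indicator matrix of $\Lambda_n$, the number of these terms is $Q(J)\ge\|J\|^4\ge(N/n)^4$. Since $Q$ is convex,
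$$\frac{N^4}{n^4(n+2)}\le4E\langle YY^TY,Y-X\rangle\le4\big(E\operatorname{tr}(Y^TY)^3\big)^{1/2}\big(E|Y-X|^2\big)^{1/2}.$$
Every monomial in the trace has nonnegative mean. So $E\operatorname{tr}(Y^TY)^3$ is at most its value for the full Gaussian matrix, which is $O(n^4)$. The right side is thus $o(n^3)$, and $N=o(n^2)$. □

**PROOF OF THEOREM 2.** Only the lower bound remains, and by transposition we may assume $q\le p$. In the notation of Lemma 2.3, write $\delta^2=f+\tilde f$ with $\tilde f=(\delta-Kq)_+^2$ and $K>0$. Since $\delta$ is 1-Lipschitz for $|\cdot|$,
$$|\nabla f|\le2Kq,\qquad|\nabla\tilde f|\le2\delta^2/(Kq).$$
By the last expression in (2.2), the Cauchy–Schwarz inequality, (2.1) and Lemma 2.3(i),
$$|E\tilde f(Y)-E\tilde f(X)|\le C\,\frac{pq}n\cdot\frac qK.$$
Take $K$ to be a large absolute constant. Lemma 2.3(ii) then gives $Ef(Y)-Ef(X)\ge cpq^2/(2n)$. The bound follows because $f/(2Kq\sqrt{pq})\in\mathcal H$. □

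## 3. The proof of Theorem 3

Here and in Section 4.2, $m$ is as in Theorem 3 and $n$ is large. Let $Y$ be an $n\times m$ Gaussian matrix, and set
$$\sigma=\frac12\sqrt{\frac mn},\qquad S(Y)=\frac{Y^TY-nI}{\sqrt{nm}},\qquad\text{so that}\quad\frac{Y^TY}n=I+2\sigma S(Y).$$
Put $\kappa=K\sqrt{(\log n)/m}$, with $K$ a large absolute constant. Note that $\kappa\sqrt{\log n}\to0$. Let $\mathcal G$ be the set of symmetric $m\times m$ matrices $S$, with columns $S_j$, such that
$$\|S\|\le3,\qquad\|S\|_\infty\le\kappa,\qquad\max_j\big||S_j|-1\big|\le\kappa.$$
Let $\nu$ be the law of $S(Y)$ conditioned to lie in $\mathcal G$.

For an $m\times m$ matrix $A$, let $\|A\|_\diamond$ be the least number such that its submatrices satisfy
$$\|A_{I,J}\|\le(k/m)^{1/4}\|A\|_\diamond\quad\text{whenever }I\cap J=\emptyset\text{ and }\#I,\#J\le k\le m.$$
This seminorm ignores the diagonal. It is not increased by transposition, or by multiplication on either side by a diagonal contraction.

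**LEMMA 3.1.** (i) $P(S(Y)\notin\mathcal G)\le n^{-2}$.

(ii) *If $S$ has law $\nu$ and $\varphi$ is continuous, then* $E\|\varphi(S)\|_\diamond\le C\max_{[-3,3]}|\varphi|$.

(iii) *Let $u,v$ be fixed Lipschitz functions on $\mathbb R$, applied entrywise, and let $g\in\mathbb R^m$ be Gaussian. If $H$ is a random matrix with $\|H-Y\|=o_P(\sqrt n)$, then*
$$\sup_{|a|,|b|\le2}\Big|\frac1n\langle u(Ha),v(Hb)\rangle-E\,u(\langle g,a\rangle)v(\langle g,b\rangle)\Big|=o_P(1).$$

The second lemma is a version of Lemma 2.1 for block diagonal matrices.

**LEMMA 3.2.** *Let $f\in\mathcal H$ be defined on $\mathbb R^{n\times m}$. Let $A_1,\dots,A_n$ be $m\times m$ matrices with zero diagonal, and let $k\le m$ be a power of two. For every $z$,*
$$\begin{aligned}\theta\,\Big|\sum_{i,j,l}(A_i)_{jl}\,\partial_{ij}\partial_{il}f_\theta(z)\Big|\le{}&\frac C{\sqrt k}\Big(\max_i|A_i|+\sqrt{\log n}\,\max_i\|A_i\|\Big)\\&+C\Big(\Big(\frac km\Big)^{1/8}+\frac{\sqrt{\log n}}{m^{1/4}}\Big)\max_i\|A_i\|_\diamond .\end{aligned}$$

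We now define the path along which the two laws are compared. Let $\xi$ be a standard normal, and let $\psi(x)=b\tanh(ax)$ with $b=1/E[\xi\tanh(a\xi)]$. As $a\to\infty$, $b$ decreases to $\sqrt{\pi/2}$. Fix $a$ so large that $b^2<2$, and put $r(x)=x-\psi(x)$. Then
$$Er(\xi)=0,\qquad E\xi r(\xi)=Er'(\xi)=0,\qquad\beta:=Er(\xi)^2=E\psi(\xi)^2-1<1.\tag{3.1}$$

Fix $\theta>0$. Let $\chi(x)=\chi_0(\sqrt\sigma\,x)$, where $\chi_0:\mathbb R\to[0,1]$ is a fixed smooth function equal to one on $[-1,1]$ and to zero off $[-2,2]$. From now on, constants other than $C_0$ may depend on $\psi$ and $\theta$.

Take $X$ as in Lemma 2.2, $S$ with law $\nu$, and Gaussian $n\times m$ matrices $G,\tilde G$, all independent. For $0\le t\le1$ define
$$B_t=(I+2t\sigma S)^{1/2},\qquad Z_t=XB_t-t\sigma\,\psi(XS)\circ\chi(G)+\theta G+\theta\tilde G.\tag{3.2}$$
Here $\psi$ and $\chi$ act entrywise, and $\circ$ is the entrywise product. The last lemma says that $S$ cannot be estimated from $Z_t$.

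**LEMMA 3.3.** *Let $t=t_n\in[0,1]$ be arbitrary. On an extension of the probability space there is a $\sigma$-field $\mathcal F$, with respect to which $Z_t$ is measurable, with the following property. If $S'$ is a conditionally independent copy of $S$ given $\mathcal F$, then*
$$E\sum_{j=1}^m|\langle S_j,S_j'\rangle|=o(m).$$

**PROOF OF THEOREM 3.** *The lower bound.* Take any coupling of $X$ and $Y$. Write $D=Y-X$, $\varepsilon=\|D\|_\infty$ and, in this paragraph only, $S=S(Y)$. From $X^TX=nI$ we get $\sqrt{nm}\,S=Y^TD+D^TY-D^TD$. Taking the inner product with $S$ gives
$$\sqrt{nm}\,|S|^2\le2\|YS\|_1\,\varepsilon+nm\|S\|\,\varepsilon^2.$$
On $\mathcal G$ we have $|S|^2\sim m$ and $\|S\|\le3$. Lemma 3.1(iii) with $u=|\cdot|$ and $v=1$ gives $\|YS\|_1=(\sqrt{2/\pi}+o_P(1))nm$. Therefore
$$\sqrt{n/m}\;\varepsilon\ge\sqrt{\pi/8}-o_P(1).\tag{3.3}$$

*Reduction of the upper bound.* With a dot denoting $d/dt$, we claim that
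$$\sup_{0\le t\le1}\ \sup_{f\in\mathcal H}\ \big|E\langle\dot Z_t,\nabla f_\theta(Z_t)\rangle\big|=o(\sigma).\tag{3.4}$$
Assume this, and let $G^*$ be a further independent Gaussian matrix. Integration in $t$ gives $W(Z_0+\theta G^*,Z_1+\theta G^*)=o(\sigma)$.

Put $\lambda=\sqrt{1+3\theta^2}$ and $s=\arctan(\sqrt3\,\theta)\le2\theta$. Then $Z_0+\theta G^*$ has the law of $\lambda X_s$, with $X_s$ as in (2.3). By Lemma A.2, $XB_1$ has the law of $Y$ conditioned on $S(Y)\in\mathcal G$. Resampling off this event and using Lemma 3.1(i), we get $W(XB_1,Y)\le C\sqrt{\log n}/n=o(\sigma)$. Since $|\psi|\le b$, it follows that $W(Z_1+\theta G^*,\lambda Y)\le(b+o(1))\sigma$. Together with (2.3), this yields
$$d_n(n,m)\le W(X,X_s)+W(X_s,Y)\le(4C_0\theta+b+o(1))\,\sigma.$$
Let $n\to\infty$, and then $\theta\to0$ and $b\to\sqrt{\pi/2}$. In view of (3.3), $\sqrt{n/m}\,d_n(n,m)\to\sqrt{\pi/8}$. Convergence of the means and the one-sided bound (3.3) imply convergence in $L^1$ under optimal couplings. It remains to prove (3.4).

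*Integration by parts.* Fix any sequence $t=t_n$, and write $F=f_\theta$, $B=B_t$ and $(h_{ij})=XS$. Derivatives of $F$ are evaluated at $Z_t=(z_{ij})$. All estimates below are uniform in $f\in\mathcal H$.

Since $\psi$ is odd and bounded, the function $\phi(x)=e^{x^2/2}\int_x^\infty\psi(y)e^{-y^2/2}dy$ is even, $\phi$ and $\phi'$ are bounded, and $\psi(x)=x\phi(x)-\phi'(x)$. Thus
$$\dot z_{ij}=\langle x_i,\dot Be_j\rangle-\sigma\chi(G_{ij})\big(\langle x_i,S_j\rangle\phi(h_{ij})-\phi'(h_{ij})\big),\qquad\dot B=\sigma SB^{-1}.$$
For each row $i$, define the $m\times m$ matrices
$$\Phi_i=\operatorname{diag}\big(\chi(G_{ij})\phi(h_{ij})\big)_j,\qquad\Psi_i=\operatorname{diag}\big(\chi(G_{ij})\psi'(h_{ij})\big)_j,$$
$$P_i=\dot B-\sigma\Phi_iS,\qquad Q_i=B-t\sigma S\Psi_i .$$
Row $k$ of $Z_t$ depends on $X$ only through $x_k$, and $\partial z_{kl}/\partial x_{kj}=(Q_k)_{jl}$. Condition on $S,G,\tilde G$, and apply Lemma 2.2 to the two linear factors in $\dot z_{ij}\,\partial_{ij}F$. This gives
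$$(1-n^{-1})E\langle\dot Z_t,\nabla F\rangle=T_1+T_2+T_3,$$
where
$$\begin{aligned}
T_1&=\sigma E\sum_{i,j}\chi(G_{ij})\phi'(h_{ij})\Big(1-\frac1n-|S_j|^2+\frac{h_{ij}^2}n\Big)\partial_{ij}F,\\
T_2&=-\frac1nE\sum_{i,j,k,l}(P_ix_k)_j\,(Q_k^Tx_i)_l\;\partial_{ij}\partial_{kl}F,\\
T_3&=E\sum_{i,j,l}(P_iQ_i)_{jl}\;\partial_{ij}\partial_{il}F.
\end{aligned}$$

By Lemma A.2, $E\max h_{ij}^2\le C\log n$. As $\|\nabla F\|_1\le1$, we get $|T_1|\le C\sigma(\kappa+n^{-1}\log n)=o(\sigma)$.

The diagonal matrices $\Phi_i,\Psi_i$ are bounded, and $S$ is independent of $X$. By Lemma A.2, the $L^{16}$ norms of $(P_ix_k)_j$ and $(Q_k^Tx_i)_l$ are therefore $O(\sigma)$ and $O(1)$. Lemma 2.1(i) with $N=nm$ gives $|T_2|\le C\sqrt{nm}\,\sigma/n=O(\sigma^2)$.

For $T_3$, multiply out:
$$P_iQ_i=\sigma(I-\Phi_i)S+\sigma^2R_i,\qquad R_i=-\Phi_iS\,\frac{B-I}\sigma-tS^2B^{-1}\Psi_i+t\Phi_iS^2\Psi_i.\tag{3.5}$$

*The terms of $T_3$ with $j=l$.* By Lemma 2.1(ii), the diagonals of the matrices $\sigma(I-\Phi_i)S$ contribute $O(\sigma\kappa\sqrt{\log n})=o(\sigma)$.

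Next, $(R_i)_{jj}$ is a combination of $\chi(G_{ij})$ and $\chi(G_{ij})^2$ whose coefficients are bounded functions of $(X,S)$. Only the entry $z_{ij}$ of $Z_t$ depends on $G_{ij}$, and
$$\partial z_{ij}/\partial G_{ij}=\theta-t\sigma\psi(h_{ij})\chi'(G_{ij})\ge\theta/2 .$$
Regard $w=(R_i)_{jj}/(\partial z_{ij}/\partial G_{ij})$ as a function of $G_{ij}$. Both $w$ and $w'$ are bounded, and they vanish for $|G_{ij}|\ge2\sigma^{-1/2}$. Integration by parts in $G_{ij}$ gives
$$E\,(R_i)_{jj}\,\partial_{ij}^2F=E\,(G_{ij}w-w')\,\partial_{ij}F.$$
So the diagonals of the $\sigma^2R_i$ contribute $O(\sigma^{3/2})$ in total.

*The terms of $T_3$ with $j\ne l$.* Take $\mathcal F$ from Lemma 3.3. Since $Z_t$ is $\mathcal F$-measurable, we may replace the off-diagonal part of $P_iQ_i$ by its conditional expectation $A_i$ given $\mathcal F$. Apart from its power of $\sigma$, each term in (3.5) is a bounded function of $S$, not depending on $i$, between two bounded diagonal matrices. By Jensen's inequality and Lemma 3.1(ii),
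$$\max_i\|A_i\|\le C\sigma,\qquad E\max_i\|A_i\|_\diamond\le C\sigma.$$
Let primes refer to a conditionally independent copy of $(X,S,G)$ given $\mathcal F$. For every $i$,
$$\begin{aligned}\big|E[(I-\Phi_i)S\mid\mathcal F]\big|^2&=E\Big[\sum_j(I-\Phi_i)_{jj}(I-\Phi_i')_{jj}\langle S_j,S_j'\rangle\Bigm|\mathcal F\Big]\\&\le C\,E\Big[\sum_j|\langle S_j,S_j'\rangle|\Bigm|\mathcal F\Big].\end{aligned}$$
The last bound does not depend on $i$, and $|R_i|\le C\sqrt m$. So Lemma 3.3 gives $E\max_i|A_i|=o(\sigma\sqrt m)$.

Fix $\delta\in(0,1/2)$, and apply Lemma 3.2 with $\delta m\le k\le2\delta m$. The terms with $j\ne l$ contribute at most $C\delta^{1/8}\sigma+o(\sigma)$ in absolute value. Since $\delta$ is arbitrary, (3.4) follows. □

## 4. Technical lemmas

### 4.1. The proofs of the lemmas in Section 2

**PROOF OF LEMMA 2.1.** Replacing $f$ by $\theta^{-1}f(z+\theta\,\cdot)$, we may take $z=0$ and $\theta=1$. We may also take $A=(a_{il})$ symmetric. The quantity to be bounded is then $E(g^TAg-\operatorname{tr}A)f(g)$.

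The diagonal of $A$ contributes $E\sum_ia_{ii}g_i\partial_if(g)$, which is at most $E\max_i|a_{ii}g_i|$ in absolute value. This proves (ii). It is also at most $C\|A\|_8$, so for (i) we assume that $A$ has zero diagonal.

*The greedy order.* Set $h(0)=0\in\mathbb R^N$. For $t=0,\dots,N-1$, let $\pi_t$ be the index $i\notin\{\pi_0,\dots,\pi_{t-1}\}$ that maximizes $|h_i(t)|$, with ties going to the least index. Put
$$u_{\pi_t}=h_{\pi_t}(t),\qquad M_t=|u_{\pi_t}|,\qquad h(t+1)=h(t)+g_{\pi_t}Ae_{\pi_t}.$$
The variables read before time $t$ determine $\pi_t$, and given them $g_{\pi_t}$ is standard normal. Thus $h$ is a martingale with $h(N)=Ag$.

Each unordered pair of indices is counted once in $\sum_iu_ig_i$, so $g^TAg=2\sum_iu_ig_i$. Moreover $u_i$ does not depend on $g_i$, because it is fixed before $g_i$ is read. Integrating by parts in $g_i$,
$$|E\,g^TAg\,f(g)|=2\,|E\langle u,\nabla f(g)\rangle|\le2E\max_tM_t.\tag{4.1}$$

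If $s_0\le s$, the index $\pi_s$ was available at time $s_0$. Hence
$$M_s\le M_{s_0}+|h_{\pi_s}(s)-h_{\pi_s}(s_0)|.$$
Fix $t$, and for $k=1,2,4,\dots$ let $\mu_k=\min\{M_s:s\ge0,\ t-k<s\le t\}$. Then $\mu_1=M_t$, and $\mu_k=0$ for $k>t$ because $M_0=0$. If $\mu_{2k}<\mu_k$, then $\mu_{2k}=M_{s_0}$ for some $s_0\ge0$ with $t-2k<s_0\le t-k$, and so
$$\mu_k-\mu_{2k}\le\min_{t-k<s\le t}|h_{\pi_s}(s)-h_{\pi_s}(s_0)|.\tag{4.2}$$
The minimum involves $k$ *distinct* coordinates $\pi_s$.

*The moment estimate.* For integers $0\le j\le N/k-1$, let
$$\omega_{ijk}=\max\{|h_i(s)-h_i(jk)|:jk\le s\le\min((j+3)k,N)\}.$$
The window with $j=[s_0/k]$ contains all times occurring in (4.2). Bounding the minimum by an average, we obtain for every $t$ that
$$(\mu_k-\mu_{2k})^8\le\frac{2^8}k\sum_{i,j}\omega_{ijk}^8.$$

The increments of $h_i$ are conditionally normal with variances $a_{i\pi_s}^2$. By Hölder's inequality, these variances sum over one window to at most $v=(3k)^{3/4}(\sum_la_{il}^8)^{1/4}$. The maximal inequality for the exponential martingale gives $P(\omega_{ijk}>x)\le2e^{-x^2/(2v)}$. Hence $E\omega_{ijk}^8\le Ck^3\sum_la_{il}^8$. Summing over the powers of two $k\le N$,
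$$E\max_tM_t\le C\sum_k\Big(\frac1k\cdot\frac Nk\cdot k^3\Big)^{1/8}\|A\|_8\le CN^{1/4}\|A\|_8.$$
With (4.1), this proves (i). □

**PROOF OF LEMMA 2.2.** The operator $\mathcal R_{ik}=\sum_l(x_{kl}\partial_{il}-x_{il}\partial_{kl})$ generates the rotations of rows $i$ and $k$. By invariance, $E\mathcal R_{ik}(x_{kj}F)=0$. For $k\ne i$ this reads $Ex_{ij}F=Ex_{kj}\mathcal R_{ik}F$. Sum over $k\neq i$, and use $\mathcal R_{ii}=0$ and $X^TX=nI$:
$$(n-1)Ex_{ij}F=E\Big[n\,\partial_{ij}F-\sum_{k,l}x_{kj}x_{il}\,\partial_{kl}F\Big].$$
This is the case $a=e_j$, and the general case follows by linearity. □

**PROOF OF LEMMA 2.3.** In terms of the singular values $s_j$ of $x$,
$$\delta(x)^2=\sum_j(s_j-\sqrt p)^2=|x|^2-2\sqrt p\operatorname{tr}(x^Tx)^{1/2}+pq,\qquad\delta(x)^2\le\frac{|x^Tx-pI|^2}p.\tag{4.3}$$
Let $V$ be an independent $p\times n$ Gaussian matrix. By Lemma A.2, $\hat Y=(VV^T/n)^{1/2}X$ is Gaussian. The matrices $M=X^TX$ and $\hat M=\hat Y^T\hat Y$ are almost surely invertible. Given $X$, the matrix $n\hat M$ is Wishart with $n$ degrees of freedom and scale $M$. Thus
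$$E[\hat M\mid X]=M,\qquad E\big[|\hat M-M|^2\bigm|X\big]=\frac{(\operatorname{tr}M)^2+\operatorname{tr}M^2}n.\tag{4.4}$$

(i) Let $z=x\cos s+y\sin s$ be a column of $X\cos s+Y\sin s$. Then
$$|z|^2-p=(|x|^2-p)\cos^2s+\langle x,y\rangle\sin2s+(|y|^2-p)\sin^2s.$$
By (4.4), $|x|^2$ is a conditional expectation of a $\chi^2_p$ variable. So each term has $L^4$ norm $O(\sqrt p)$. For another column $z'$, the vectors $z_\pm=(z\pm z')/\sqrt2$ have the law of $z$, and $2\langle z,z'\rangle=|z_+|^2-|z_-|^2$. Hence $\langle z,z'\rangle$ obeys the same bound. Now use the inequality in (4.3) and Minkowski's inequality.

(ii) We have the identity
$$\operatorname{tr}M^{1/2}-\operatorname{tr}\hat M^{1/2}+\tfrac12\operatorname{tr}M^{-1/2}(\hat M-M)=\tfrac12\operatorname{tr}M^{-1/2}(\hat M^{1/2}-M^{1/2})^2.$$
Put $L=\|X\|+\|\hat Y\|$. Since $|\hat M-M|\le L|\hat M^{1/2}-M^{1/2}|$, the right side is at least $|\hat M-M|^2/(2L^3)$. Take expectations, first given $X$, and apply the Cauchy–Schwarz inequality:
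$$E\operatorname{tr}M^{1/2}-E\operatorname{tr}\hat M^{1/2}\ge\frac{(E|\hat M-M|)^2}{2EL^3}.$$
By (4.4) and Jensen's inequality, $EL^3\le8E\|\hat Y\|^3\le Cp^{3/2}$. By (4.4) and Lemma A.1(iii), applied given $X$,
$$E|\hat M-M|\ge cE\operatorname{tr}M/\sqrt n=cpq/\sqrt n.$$
The difference of the expected traces is therefore at least $cq^2\sqrt p/n$. Since $E|X|^2=E|\hat Y|^2$, (4.3) gives (ii). □

### 4.2. The proofs of the lemmas in Section 3

**PROOF OF LEMMA 3.1.** (i) Lemma A.1(ii) with $x=\sqrt m/4$ gives $P(\|S(Y)\|>3)\le2e^{-m/32}$. The column $S(Y)_j$ consists of the entry $(|Ye_j|^2-n)/\sqrt{nm}$ and the vector $|Ye_j|\,g/\sqrt{nm}$, where $g\in\mathbb R^{m-1}$ is Gaussian. By Lemma A.1(i), with probability at least $1-n^{-4}$, each of $\big||Ye_j|-\sqrt n\big|$, $\big||g|-\sqrt m\big|$ and $\|g\|_\infty$ is at most $C\sqrt{\log n}$. A union bound over $j$ finishes the proof.

(ii) Assume $|\varphi|\le1$ on $[-3,3]$, and let $M=\varphi(S(Y))\,1\{\|S(Y)\|\le3\}$. By (i), it suffices to bound $E\|M\|_\diamond$. We have $\|M\|\le1$, and the law of $M$ is invariant under orthogonal conjugation. For a unit vector $v$, the component of $Mv$ in $v^\perp$ is thus spherically symmetric and has length at most one. So $P(|u^TMv|>x)\le2e^{-cmx^2}$ for every unit vector $u\perp v$.

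There are at most $(em/k)^{2k}$ pairs of disjoint sets $I,J$ of size at most $k$. Take $1/4$-nets of the unit spheres of $\mathbb R^I$ and $\mathbb R^J$, each with at most $9^k$ points. A union bound gives
$$P(\|M\|_\diamond>x)\le\sum_{k=1}^m2\exp\big(Ck\log(em/k)-cx^2\sqrt{km}\big).$$
Since $k\log(em/k)\le C\sqrt{km}$, this is at most $Ce^{-cx^2}$ once $x$ exceeds an absolute constant.

(iii) First let $H=Y$. For fixed $a,b$, we have an average of $n$ i.i.d. variables with uniformly subexponential tails. By Bernstein's inequality, a deviation of $\epsilon\in(0,1)$ has probability at most $2e^{-c\epsilon^2n}$, where $c$ depends on $u,v$. The ball of radius 2 has an $\epsilon$-net with at most $(5/\epsilon)^m=e^{o(n)}$ points. On the event $\|Y\|\le3\sqrt n$, the difference in question is $O(1)$-Lipschitz in $(a,b)$. This proves the claim for $Y$. Passing from $Y$ to $H$ changes the average by $O_P(\|H-Y\|/\sqrt n)$, uniformly in $a,b$. □

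**PROOF OF LEMMA 3.2.** As before, take $z=0$, $\theta=1$ and each $A_i$ symmetric. Run the greedy procedure of Section 4.1 separately in each row, using $A_i$ and the $i$th row of the Gaussian matrix. As in (4.1), it suffices to bound the expected maximum of $M_t$ over all times and rows.

Consider one row, with matrix $A$ and Gaussian vector $g\in\mathbb R^m$. Let $l\le k$ be a power of two, and let $0\le s_0\le t<s_0+2l$. Then
$$\big(h_{\pi_s}(s)-h_{\pi_s}(s_0)\big)_{s_0\le s\le t}=T\,(g_{\pi_s})_{s_0\le s\le t},$$
where $T$ is the strictly lower triangular part of $(a_{\pi_s\pi_{s'}})_{s_0\le s,s'\le t}$.

Bisect the time interval repeatedly. This writes $T$ as a sum over $l'=1,2,4,\dots,l$ of matrices made of blocks $A_{I,J}$, with $I\cap J=\emptyset$ and $\#I,\#J\le l'$. For a given $l'$, different blocks share no row or column. Hence
$$\|T\|\le\sum_{l'}(l'/m)^{1/4}\|A\|_\diamond\le C(l/m)^{1/4}\|A\|_\diamond.$$
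Put $\Xi_l=l^{-1/2}\max_{\#J\le2l}|(g_j)_{j\in J}|$. Bounding the minimum in (4.2) by a quadratic mean gives
$$\mu_l-\mu_{2l}\le C(l/m)^{1/4}\|A\|_\diamond\,\Xi_l.$$
If $k>t$, then $\mu_k=0$. Otherwise $\mu_k$ is at most the quadratic mean of $h_{\pi_s}(s)$ over $t-k<s\le t$. Taking $s_0=t-k+1$, we get
$$\mu_k\le k^{-1/2}|h(s_0)|+C(k/m)^{1/4}\|A\|_\diamond\,\Xi_k.$$
Adding these inequalities over the powers of two $l\le k$,
$$\max_tM_t\le k^{-1/2}\max_s|h(s)|+C\|A\|_\diamond\sum_l(l/m)^{1/4}\,\Xi_l.\tag{4.5}$$

By Doob's inequality and Lemma A.1(i), the $L^p$ norm of $\max_s|h(s)|$ is at most $C(|A|+\sqrt p\,\|A\|)$ for $p\ge2$. With $p=2+\log n$, taking the maximum over the $n$ rows costs only a constant factor. By Lemma A.1(i) and a union bound over $J$ and the rows, the expected maximum of $\Xi_l$ over the rows is at most
$$C\sqrt{\log(em/l)}+C\sqrt{(\log n)/l}.$$
Insert these bounds in (4.5), use $x^{1/4}\sqrt{\log(e/x)}\le Cx^{1/8}$ on $(0,1]$, and sum the two geometric series. □

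**PROOF OF LEMMA 3.3.** We use a truncated second moment bound to rule out estimation, an idea familiar from planted models; see [1]. The first step replaces $X$ by a matrix with an explicit density. Note that $\sigma\sqrt{nm}=m/2$ and $n\sigma^2=m/4$.

*Step 1: an auxiliary observation.* Write $\operatorname{pol}(v)=v(v^Tv/n)^{-1/2}$. By Lemma A.2, we can extend the space so that $X=\operatorname{pol}(V)$, where $V$ is Gaussian and independent of $(S,G,\tilde G)$.

For $h\in\mathbb R^{n\times m}$, let $\eta_S(h)=t\sigma\,r(hS)$. This map is odd and $C\sigma$-Lipschitz, so $h\mapsto h-\eta_S(h)$ is a diffeomorphism. Define $H$ by
$$H-\eta_S(H)=V,$$
and write $\eta=\eta_S(H)$. Given $S$, the matrix $\eta$ is an odd $C\sigma$-Lipschitz function of $V$. Apply Lemma A.1(i) to $u^T\eta v$ for $u,v$ in nets of the unit spheres. This gives $\|\eta\|=O_P(\sigma\sqrt n)$. In particular, Lemma 3.1(iii) applies to $H$.

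By Lemma A.1(ii), $\|(V^TV/n)^{-1/2}-I\|=O_P(\sigma)$. Hence $\|H-X\|=O_P(\sigma\sqrt n)$, and $|\eta-\eta_S(X)|=O_P(\sigma m)$. Also,
$$|X(B_t-I-t\sigma S)|\le C\sigma m,\qquad\sigma^2E\sum_{i,j}(1-\chi(G_{ij}))^2=o(m^2).$$
Thus (3.2) gives
$$|Z_t-\theta G-\theta\tilde G-X-\eta|=o_P(m).\tag{4.6}$$

By (3.1), $E\langle g,u\rangle r(\langle g,S_j\rangle)=\langle u,S_j\rangle Er'(|S_j|\xi)=o(1)$, uniformly over unit vectors $u$, indices $j$ and $S\in\mathcal G$. By Lemma 3.1(iii), the largest column norm of $H^T\eta$ is therefore $o_P(\sigma n)$. Consequently,
$$|H^TH-V^TV|=|H^T\eta+\eta^TH-\eta^T\eta|=o_P(\sigma n\sqrt m).$$
With probability tending to one, the spectra of $H^TH/n$ and $V^TV/n$ lie in $[1/2,2]$. By Lemma A.3, their inverse square roots differ by $o_P(\sigma\sqrt m)$ in the norm $|\cdot|$. So, up to errors of norm $o_P(m)$, the matrix $\operatorname{pol}(H)$ equals $(V+\eta)(V^TV/n)^{-1/2}$, and this equals $X+\eta$. Together with (4.6),
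$$Z_t=\operatorname{pol}(H)+\theta G+\theta U,\qquad U=\tilde G+\zeta_S(H,G),\qquad|\zeta_S(H,G)|=o_P(m).$$
The remainder $\zeta_S(H,G)$ is a function of $(S,H,G)$, because $X=\operatorname{pol}(H-\eta_S(H))$. Let $\mathcal F$ be generated by $\mathcal O=(H,G,U)$. Then $Z_t$ is $\mathcal F$-measurable.

*Step 2: the joint density.* Let $\gamma$ be the standard Gaussian measure on triples of $n\times m$ matrices. Given $S$, the density of $\mathcal O$ with respect to $\gamma$ is $p_S=L_S\ell_S$, where
$$L_S=\det\big(I-D\eta_S(H)\big)\exp\big(\langle H,\eta_S(H)\rangle-\tfrac12|\eta_S(H)|^2\big),\qquad\ell_S=\exp\big(\langle U,\zeta_S\rangle-\tfrac12|\zeta_S|^2\big),$$
and $D\eta_S$ is the Jacobian matrix. Put $\bar p=\int p_S\,\nu(dS)$. The triple $(S,S',\mathcal O)$ has density $p_Sp_{S'}/\bar p$ with respect to $\nu\otimes\nu\otimes\gamma$. We estimate this density at the random point $(S,S',\mathcal O)$.

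Since $\mathcal O$ has density $\bar p$, we have $P(\bar p\le e^{-m})\le e^{-m}$. Since $\tilde G$ is independent of $\zeta_S$,
$$\log\ell_S=\langle\tilde G,\zeta_S\rangle+\tfrac12|\zeta_S|^2=o_P(m^2).$$
The same holds for $\log\ell_{S'}$, because $(S',\mathcal O)$ has the law of $(S,\mathcal O)$.

Define $L_{S,S'}$ like $L_S$, with $\eta_S+\eta_{S'}$ in place of $\eta_S$. By a change of variables, $\int L_{S,S'}\,d\gamma=1$. For an $nm\times nm$ matrix $J$ with $\|J\|\le C\sigma$,
$$\log\det(I-J)=-\operatorname{tr}J-\tfrac12\operatorname{tr}J^2+O(nm\sigma^3).$$
It follows that
$$\log\frac{L_SL_{S'}}{L_{S,S'}}=\langle\eta_S(H),\eta_{S'}(H)\rangle+\operatorname{tr}\big(D\eta_S(H)D\eta_{S'}(H)\big)+O(\sigma m^2).\tag{4.7}$$

Let $\xi,\tilde\xi$ be jointly normal, standard, with correlation $x$. The Hermite expansion and (3.1) give
$$|Er(\xi)r(\tilde\xi)|\le\beta x^2,\qquad|Er'(\xi)r'(\tilde\xi)|\le C|x|.$$
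Both $r$ and $r'$ are Lipschitz, and the columns of $S$ and $S'$ have length $1+o(1)$. Set $\rho=(\langle S_j,S_j'\rangle)_{j\le m}\in[-2,2]^m$. By Lemma 3.1(iii), the first term on the right of (4.7) is
$$t^2\sigma^2\sum_j\langle r(HS_j),r(HS_j')\rangle\le\frac{\beta m}4|\rho|^2+o_P(m^2).$$
The second term equals $t^2\sigma^2\sum_{j,l}S_{jl}S_{jl}'\langle r'(HS_j),r'(HS_l')\rangle$. By the same lemma, its absolute value is at most
$$\frac m4\sum_{j,l}|S_{jl}S_{jl}'|\big(C|(SS')_{jl}|+o_P(1)\big)\le Cm\kappa\,|S'|\,|SS'|+o_P(m^2)=o_P(m^2).$$
Thus, for each fixed $\delta>0$, with probability tending to one,
$$\frac{p_Sp_{S'}}{\bar p}\le L_{S,S'}\exp\Big(\frac{\beta m}4|\rho|^2+\delta m^2\Big).$$
Integrate the density over the set where this inequality holds, first with respect to $\gamma$. For every $\epsilon>0$ we obtain
$$P(|\rho|^2\ge\epsilon m)\le o(1)+e^{\delta m^2}\int_{|\rho|^2\ge\epsilon m}e^{\beta m|\rho|^2/4}\,d(\nu\otimes\nu).\tag{4.8}$$

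*Step 3: independent copies.* Fix $S\in\mathcal G$ and $\lambda\in[-2,2]^m$. Let $M$ be the symmetric part of $\operatorname{diag}(\lambda)S$. Then
$$\langle\lambda,\rho\rangle=\operatorname{tr}MS',\qquad\|M\|\le6,\qquad|M|^2\le(1+\kappa)^2|\lambda|^2.$$
The rows of $Y$ are independent, so
$$\log E\exp\Big(\frac m2\operatorname{tr}MS(Y)\Big)=-\frac n2\log\det(I-2\sigma M)-n\sigma\operatorname{tr}M\le\frac m4|\lambda|^2+o(m^2),$$
uniformly in $S$ and $\lambda$. The measure $\nu$ is at most twice the law of $S(Y)$. Markov's inequality now gives
$$(\nu\otimes\nu)\big(\|\rho-\lambda\|_\infty\le1/m\big)\le\exp\Big(-\frac m4|\lambda|^2+o(m^2)\Big).$$
The cube $[-2,2]^m$ is covered by $(4m)^m=e^{o(m^2)}$ such neighborhoods. Hence the integral in (4.8) is at most
$$\exp\big(-(1-\beta)\epsilon m^2/4+o(m^2)\big).$$
Since $\beta<1$, we can choose $\delta<(1-\beta)\epsilon/4$. Then $|\rho|^2/m\to0$ in probability. The coordinates of $\rho$ are bounded, so $E\|\rho\|_1=o(m)$. □

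## APPENDIX

The following facts about normal variables are standard. For (i) and (ii), see [3]. Part (iii) is a consequence of hypercontractivity.

**LEMMA A.1.** *Let $g$ be a Gaussian vector and $x>0$.*

(i) *If $F$ is $L$-Lipschitz for the Euclidean norm, then $P(|F(g)-EF(g)|>x)\le2e^{-x^2/(2L^2)}$.*

(ii) *For $m\le n$, all singular values of an $n\times m$ Gaussian matrix are within $\sqrt m+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$.*

(iii) *If $Q$ is a polynomial of degree at most two with values in a Euclidean space, then $E|Q(g)|\ge c\,(E|Q(g)|^2)^{1/2}$.*

For the next lemma, see [10] and Section 2.1 of [8].

**LEMMA A.2.** *If $Y$ is an $n\times m$ Gaussian matrix with $m\le n$, then $Y(Y^TY/n)^{-1/2}$ is independent of $Y^TY$ and has the law of the first $m$ columns of $(x_{ij})=\sqrt n\,\mathbf\Gamma_n$. For a fixed vector $a$, the even moments of $\sum_jx_{ij}a_j$ are at most those of $N(0,|a|^2)$. Moreover,*
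$$Ex_{11}^4=\frac{3n}{n+2},\qquad Ex_{11}^2x_{12}^2=Ex_{11}^2x_{21}^2=\frac n{n+2},\qquad Ex_{11}x_{12}x_{21}x_{22}=-\frac n{(n-1)(n+2)}.$$

**LEMMA A.3.** *If $A,B$ are symmetric and $\varphi$ is $L$-Lipschitz on an interval containing their spectra, then $|\varphi(A)-\varphi(B)|\le L|A-B|$.*

Indeed, in terms of the eigenpairs $(a_i,u_i)$ of $A$ and $(b_j,v_j)$ of $B$, the square of the left side is $\sum_{i,j}(\varphi(a_i)-\varphi(b_j))^2\langle u_i,v_j\rangle^2$.
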